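\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}

\newcommand{\ms}{\underline{\mathsf m}}
\newcommand{\mz}{\mathsf m_0}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bias}[1]{\mathsf B^{\mathrm{#1}}}
\newcommand{\Var}[1]{\mathsf V^{\mathrm{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the High-Dimensional Risk Formula\\ for Principal Component Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
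We give a short proof of Green and Romanov's formula for the limiting prediction risk of principal component regression, when the dimension is proportional to the sample size. The limiting bias is an explicit quadratic form in the spectral filter, built from two positive measures on the line. One leave-one-out identity and a $2\times2$ Cauchy determinant identify this form, and dominated convergence extends it to the sharp cutoff.

The proof needs no Gaussian comparison, truncation or two-dimensional Stieltjes inversion. It also avoids the weak convergence of signed overlap measures, which was recently shown to fail. It works under the original $4+\delta$ moment condition and covers outliers, critical spikes and hard edges. We exclude two degenerate configurations, in which we show that the published formula can be false.
\end{abstract}

\section{Introduction}

Principal component regression (PCR) fits a linear model by least squares after replacing the $p$ covariates with their coordinates along the $m$ leading eigenvectors of the sample covariance $S$. When $p$ is proportional to the sample size $n$, these eigenvectors are far from those of the population covariance $\Sigma$, and the risk of the method is hard to predict. Green and Romanov \cite{GR} computed its limit. Their main theorem \cite[Theorem 3]{GR} concerns out-of-sample prediction. Its difficult part is the bias $\|\Sigma^{1/2}P^\perp\beta\|^2$, where $\beta$ is the signal and $P^\perp$ projects onto the discarded eigenvectors.

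The original argument views this bias as the mass that a signed measure on the plane gives to a square. It computes the two-dimensional Stieltjes transform of that measure by concentration, Lindeberg replacement, an entrywise Gaussian calculation and truncation. It then inverts the limiting transform piece by piece, the hardest piece being a singular part on the diagonal. The two stages are joined by weak convergence of the signed measures, which is now known to fail \cite{SKD}.

In this paper we work with positive measures on the line instead. We exhibit two such measures, $A$ and $Q$, such that for every $C^1$ function $\psi$,
\begin{equation}\label{eq:intro}
\|\Sigma^{1/2}\psi(S)\beta\|^2\longrightarrow
\int\psi^2\,dA-\iint\frac{(\psi(\theta)-\psi(\varphi))^2}{\theta-\varphi}\,dA(\theta)\,dQ(\varphi).
\end{equation}
It suffices to check the bilinear version of \eqref{eq:intro} on resolvents at negative real points. There the probabilistic estimates are elementary, and the double integral factorizes. The integrand vanishes on the diagonal, so no singular part has to be found, and we may let $\psi$ tend to an indicator. This gives the bias of PCR in one line. The longer expression of \cite{GR} follows by regrouping terms.

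\subsection{Related Work}

The risk formulas are due to \cite{GR}, and two later papers are closest to our proof. Stark, K\"ostenberger and D\"ornemann \cite{SKD} showed that the overlap measures of \cite{GR} can have unbounded total variation. They replaced weak convergence by convergence of uniformly bounded bilinear forms, a device that we also use. They obtained the limiting risk of continuous spectral filters and, under further regularity conditions, represented it by a signed measure. The PCR filter has a jump at a data-dependent location, so it lies outside that class.

Stark and D\"ornemann \cite{SD} showed that $\Sigma$ may be replaced by a multiple of $S$ between two resolvents, which is our \eqref{eq:swap}. They use averaging bounds for dependent quadratic forms, give rates uniformly over complex parameters, and assume eight moments for almost sure convergence. For equal parameters, this replacement is the principle behind generalized cross-validation \cite{GHW,HMRT}. Other two-resolvent limits appear in \cite{ABZPP,LinPan}. We need only negative parameters, for which the classical martingale method \cite{BSbook} gives a brief proof under $4+\delta$ moments. The same proof gives the known single-resolvent limits \cite{LP,RM}.

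The measures $\mu_\tau$ below are the eigenvector overlap kernel of Ledoit and P\'ech\'e \cite{LP}. The cube-root estimate in Section~\ref{sec:dens} goes back to Biane \cite{Biane}. Our contribution is the route through \eqref{eq:intro}, which removes the inversion problem and reaches the sharp cutoff. From random matrix theory we import only classical results on eigenvalues, stated in Section~\ref{sec:spectrum}, which \cite{GR} also takes as background.

\subsection{Paper Outline}

Section~\ref{sec:setup} fixes the model and Section~\ref{sec:main} states the risk formulas. Section~\ref{sec:cases} contains three examples, none of which is used in the proofs. Section~\ref{sec:proofs} gives the proofs, apart from one endpoint value of $\lim m/p$ that is treated in the appendix.

\section{Setup and Assumptions}\label{sec:setup}

\subsection{Model}

We observe $y=X\beta+\xi$, where $X=Z\Sigma^{1/2}\in\mathbb R^{n\times p}$ has rows $x_i^\top$. Given $X$ and $\beta$, the noise has mean zero and covariance $\sigma^2I$. The signal is deterministic or independent of the design. By conditioning and scaling we take it to be a deterministic unit vector.

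Let $S=X^\top X/n$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and orthonormal eigenvectors $\mathbf w_i$. For $m\le\operatorname{rank}S$, put $P=\sum_{i\le m}\mathbf w_i\mathbf w_i^\top$ and $P^\perp=I-P$. The PCR estimator is $\hat\beta=(PSP)^\dagger X^\top y/n$. Its estimation, in-sample and out-of-sample risks are the means over $\xi$ of $(\hat\beta-\beta)^\top M(\hat\beta-\beta)$ for $M=I,S,\Sigma$. Each has the form $\mathsf B+\sigma^2\mathsf V$, with
\begin{align*}
\Bias{Est}&=\|P^\perp\beta\|^2,&
\Bias{In}&=\|S^{1/2}P^\perp\beta\|^2,&
\Bias{Out}&=\|\Sigma^{1/2}P^\perp\beta\|^2,\\
\Var{Est}&=\frac1n\sum_{i\le m}\frac1{\lambda_i},&
\Var{In}&=\frac mn,&
\Var{Out}&=\frac1n\sum_{i\le m}\frac{\mathbf w_i^\top\Sigma\mathbf w_i}{\lambda_i}.
\end{align*}
Let $\Sigma$ have eigenvalues $\tau_{1,n}\ge\dots\ge\tau_{p,n}\ge0$ and orthonormal eigenvectors $\mathbf v_j$. Assumptions~\ref{a:dim}--\ref{a:edge} are those of \cite{GR}.

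\begin{assumption}[Proportional growth]\label{a:dim}
$p/n\to\gamma\in(0,\infty)$ and $m/p\to\alpha$. Either $m\to\infty$ or $m$ is constant.
\end{assumption}

\begin{assumption}[Design]\label{a:design}
$Z$ is the top-left block of an infinite array of independent variables with mean $0$, variance $1$ and $\sup_{i,j}\E|Z_{ij}|^{4+\delta}<\infty$ for some $\delta>0$.
\end{assumption}

\begin{assumption}[Population spectrum]
$H_n=p^{-1}\sum_j\delta_{\tau_{j,n}}$ converges weakly to a compactly supported law $H\ne\delta_0$.
\end{assumption}

Write $\rho=1-H(\{0\})$ and $\tau_+=\max\supp H$. As in \cite{GR}, the range of $\alpha$ is $[0,\min\{\rho,1/\gamma\}]$.

\begin{assumption}[Spikes]
The top $k_0\ge0$ eigenvalues of $\Sigma$ are fixed numbers $\tau_1>\dots>\tau_{k_0}>\tau_+$, and $\max_{j>k_0}\operatorname{dist}(\tau_{j,n},\supp H)\to0$.
\end{assumption}

\begin{assumption}[Signal]
$G_n=\sum_j\langle\beta,\mathbf v_j\rangle^2\delta_{\tau_{j,n}}$ converges weakly to a law $G$.
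\end{assumption}

\subsection{Limiting Spectrum of a Sample Covariance Matrix}\label{sec:spectrum}

Write $r_z(\theta)=1/(\theta-z)$, and let $s_\mu(z)=\int r_z\,d\mu$ be the Stieltjes transform of a measure $\mu$. Set
\[
J_H(\zeta)=\int\frac{\tau\,dH(\tau)}{\tau-\zeta},\qquad
J_G(\zeta)=\int\frac{\tau\,dG(\tau)}{\tau-\zeta},\qquad
\vartheta(\zeta)=\zeta\,(1-\gamma J_H(\zeta)).
\]
Let $F$ be the Marchenko--Pastur law with parameters $(\gamma,H)$. It has compact support, and $F((0,\infty))=\min\{\rho,1/\gamma\}$. Let $\ms$ be the Stieltjes transform of the companion probability law $\gamma F+(1-\gamma)\delta_0$, and put
\[
\zeta(z)=-1/\ms(z),\qquad h(z)=\zeta(z)/z .
\]
For $z\in\mathbb C^+$, the value $\zeta(z)$ is the unique solution in $\mathbb C^+$ of $\vartheta(\zeta)=z$ \cite{BSbook}. Equivalently,
\begin{equation}\label{eq:MP}
z/\zeta+\gamma J_H(\zeta)=1 .
\end{equation}
Since $\vartheta(\zeta)\to\infty$ as $\zeta\to\infty$, the function $\zeta$ is bounded on bounded sets.

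Equation \eqref{eq:MP} persists for $z<0$, where $\zeta(z)$ is negative and increasing. Let $\mz=\lim_{z\uparrow0}\ms(z)\in(0,\infty]$. If $\mz<\infty$, then \eqref{eq:MP} gives $\int(1+\tau\mz)^{-1}dH=1-1/\gamma$, which forces $\gamma\rho>1$. If $\mz=\infty$, then the inequality $\gamma J_H(\zeta)<1$ gives $\gamma\rho\le1$.

\begin{fact}[Silverstein and Choi \cite{SC}]\label{f:SC}
The function $\ms$ extends continuously from $\mathbb C^+$ to $(0,\infty)$, where $F$ has density $f=\im\ms/(\pi\gamma)$. The extension is analytic on $U=\{\theta>0:f(\theta)>0\}$. Let $\cS$ be the closure of $U$. If $\theta\in(0,\infty)\setminus\cS$, then $\zeta(\theta)\notin\supp H$ and $\vartheta'(\zeta(\theta))>0$. Conversely, if $\tau>\tau_+$ and $\vartheta'(\tau)>0$, then $\vartheta(\tau)\notin\cS$ and $\zeta(\vartheta(\tau))=\tau$.
\end{fact}

\begin{assumption}[Regular edges]\label{a:edge}
$\zeta(\theta)\notin\supp H$ for all $\theta\in\partial\cS\setminus\{0\}$.
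\end{assumption}

Let $\theta_-=\min\cS$, $\theta_+=\max\cS$ and $\tau_{\mathrm{BBP}}=\zeta(\theta_+)$. By Fact~\ref{f:SC} and Assumption~\ref{a:edge}, $\tau_{\mathrm{BBP}}$ is the unique zero of the increasing function $\vartheta'$ on $(\tau_+,\infty)$. Let $k$ be the number of spikes strictly above $\tau_{\mathrm{BBP}}$, and put $\vartheta_i=\vartheta(\tau_i)$ for $i\le k$. Then $\vartheta_1>\dots>\vartheta_k>\theta_+$.

\begin{fact}[Extreme eigenvalues]\label{f:BS}
The following hold almost surely.
\begin{enumerate}
\item[(a)] $\lambda_i\to\vartheta_i$ for $i\le k$, and $\lambda_{k+1}\to\theta_+$. Also $\|Z\|=O(\sqrt n)$.
\item[(b)] If $\gamma\rho>1$, then $\lambda_n\to\theta_->0$.
\item[(c)] If $\Pi$ is a deterministic orthogonal projection of rank $\ell$ and $\ell/n\to\omega\in(0,1)$, then the $\ell$th eigenvalue of $\Pi Z^\top Z\Pi/n$ tends to $(1-\sqrt\omega)^2$.
\end{enumerate}
\end{fact}

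These are the standard consequences of the no-eigenvalue and exact separation theorems \cite{BS98,BS99,BY}. Those theorems hold for the arrays of Assumption~\ref{a:design} by \cite[Theorem 3]{CSBD}.

Next we define the measures in \eqref{eq:intro}. The function $z\ms(z)$ has nonnegative imaginary part on $\mathbb C^+$, tends to $-1$ at infinity, and is negative for $z<0$. Nevanlinna's representation therefore gives, for each $\tau\ge0$, a probability measure $\mu_\tau$ on $[0,\infty)$ with
\begin{equation}\label{eq:mu}
s_{\mu_\tau}(z)=-\frac1{z+\tau z\ms(z)}=\frac{h(z)}{\tau-\zeta(z)} .
\end{equation}
Put
\[
A=\int\tau\mu_\tau\,dG(\tau),\qquad B=\int\mu_\tau\,dG(\tau),\qquad Q=\gamma\int\tau\mu_\tau\,dH(\tau).
\]
From \eqref{eq:MP} and \eqref{eq:mu} we get $F=\int\mu_\tau\,dH$, so that $Q\le\gamma\tau_+F$, and
\begin{equation}\label{eq:transforms}
s_A=h\,J_G(\zeta)=h\,(1+zs_B),\qquad 1+s_Q=h .
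\end{equation}

Finally, we exclude two degenerate configurations.

\begin{assumption}[Nondegeneracy]\label{a:nondeg}
(a) $B$ gives no mass to the zeros of $f$ in the interior of $\cS$.
(b) If $\alpha=\rho=1/\gamma$, then $G_n(\{0\})\to G(\{0\})$.
\end{assumption}

Part (a) is implicit in \cite{GR}. By \eqref{eq:mu} it holds whenever $\zeta(\theta)\notin\supp H$ for all $\theta>0$, a property that \cite{GR} regards as a consequence of Assumption~\ref{a:edge} and relies on. Part (b) is needed only for the bias, at a point where the limiting variance is infinite. Section~\ref{sec:cases} shows that \cite[Theorem 3]{GR} is false if either part is omitted.

\section{Main Results}\label{sec:main}

Let $\nu$ be Lebesgue measure on $U$ plus unit masses at $0,\vartheta_1,\dots,\vartheta_k$. For $\theta\in U$ and $j=1,2$, put
\[
g_j(\theta)=\gamma\int\frac{\tau^j\,dG(\tau)}{|1+\tau\ms(\theta)|^2}.
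\]
The following lemma is proved in Section~\ref{sec:dens}.

\begin{lemma}\label{lem:dens}
The measures $A,B,Q$ have the following densities $a,b,q$ with respect to $\nu$:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
 &\theta\in U&\theta=\vartheta_i&\theta=0\\ \hline
a(\theta)&\dfrac{g_2(\theta)f(\theta)}\theta&\dfrac{G(\{\tau_i\})}{\vartheta_i\ms'(\vartheta_i)}&\displaystyle\int\frac{\tau\,dG(\tau)}{1+\tau\mz}\\
b(\theta)&\dfrac{g_1(\theta)f(\theta)}\theta&\dfrac{G(\{\tau_i\})}{\tau_i\vartheta_i\ms'(\vartheta_i)}&\displaystyle\int\frac{dG(\tau)}{1+\tau\mz}\\
q(\theta)&\dfrac{\gamma f(\theta)}{\theta|\ms(\theta)|^2}&0&\dfrac1{\mz}
\end{array}
\]
When $\mz=\infty$, the last column is read as $0$, $G(\{0\})$, $0$. Moreover, for every $c>0$,
\begin{equation}\label{eq:dom}
\iint\frac{dA(\theta)\,dQ(\varphi)}{|\theta-c|+|\varphi-c|}<\infty .
\end{equation}
\end{lemma}

Choose $c_\alpha\in[\theta_-,\theta_+]$ with $\int_{c_\alpha}^{\theta_+}f=\alpha$. The part of the limiting spectrum that PCR discards is
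\[
E=\begin{cases}[0,c_\alpha]&\text{if }m\to\infty,\\
[0,\theta_+]\cup\{\vartheta_i:m<i\le k\}&\text{if $m$ is constant.}\end{cases}
\]
We write $E^c=[0,\infty)\setminus E$.

\subsection{Estimation and In-Sample Prediction Risk}

\begin{theorem}[Estimation and in-sample risk]\label{thm:easy}
Under Assumptions~\ref{a:dim}--\ref{a:nondeg}, almost surely,
\[
\Bias{Est}\to B(E),\qquad \Var{Est}\to\gamma\int_{E^c}\frac{dF(\theta)}\theta,\qquad
\Bias{In}\to\int_E\theta\,dB(\theta),\qquad \Var{In}\to\gamma\alpha .
\]
For the two estimation limits at the endpoint $\alpha=\rho$, we also require the nonzero eigenvalues of $\Sigma$ to stay bounded away from zero.
\end{theorem}

By Lemma~\ref{lem:dens}, these are the formulas of \cite[Theorems 1 and 2]{GR}. Some condition at the endpoint is necessary. For instance, let $\gamma<1$ and $m=p$, let $\Sigma$ have eigenvalues $j/p$ for $1\le j\le p$, and let $\beta=\mathbf v_p$. Then $\Bias{Est}=0$ but $B(E)=1$. The main theorem needs no such lower bound.

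\subsection{Out-of-Sample Prediction Risk}

Define the symmetric kernel
\[
\cK(\theta,\varphi)=\frac{a(\theta)q(\varphi)-q(\theta)a(\varphi)}{\theta-\varphi}\quad(\theta\ne\varphi),\qquad \cK(\theta,\theta)=0 .
\]
The statement in \cite{GR} uses four kernels instead:
\begin{align*}
\cK_\Delta(\theta)&=\frac{g_1(\theta)}{\theta^2|\ms(\theta)|^2},\\
\cK_{\setminus\Delta}(\theta,\varphi)&=\frac{\gamma}{\theta\varphi(\theta-\varphi)}\left[\frac{g_2(\theta)}{|\ms(\varphi)|^2}-\frac{g_2(\varphi)}{|\ms(\theta)|^2}\right],\\
\cK_0(\theta)&=\frac1{\theta^2}\left[\frac{g_2(\theta)}{\mz}-\frac{\gamma}{|\ms(\theta)|^2}\int\frac{\tau\,dG(\tau)}{1+\tau\mz}\right],\\
\cK_{\mathrm{Out}}(\theta|\vartheta_i)&=\frac{\gamma}{\theta\vartheta_i(\vartheta_i-\theta)\ms'(\vartheta_i)|\ms(\theta)|^2}.
\end{align*}
From these it forms the following quantities, where every term containing $\mz$ is zero if $\gamma\rho\le1$:
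\begin{align*}
\mathsf b_{\mathrm{Opt}}&=\frac1{\gamma\mz}\cdot\frac{\int\tau(1+\tau\mz)^{-2}\,dG(\tau)}{\int\tau(1+\tau\mz)^{-2}\,dH(\tau)},\\
\mathsf b_{\mathrm{Bulk}}(\alpha)&=\int_0^{c_\alpha}\big(2\cK_0+\cK_\Delta\big)f\,d\theta
+\int_0^{c_\alpha}\!\!\int_0^{c_\alpha}\cK_{\setminus\Delta}(\theta,\varphi)f(\theta)f(\varphi)\,d\varphi\,d\theta,\\
\mathsf b_{\mathrm{Outlier}}(\tau_i)&=G(\{\tau_i\})\left[\frac{-1}{\vartheta_i^2\ms(\vartheta_i)\ms'(\vartheta_i)}+\frac2{\vartheta_i^2\mz\ms'(\vartheta_i)}+2\int_0^{\theta_+}\cK_{\mathrm{Out}}(\theta|\vartheta_i)f(\theta)\,d\theta\right].
\end{align*}

\begin{theorem}[Out-of-sample risk]\label{thm:main}
Under Assumptions~\ref{a:dim}--\ref{a:nondeg}, almost surely,
\begin{align}
\Var{Out}&\longrightarrow\int_{E^c}\frac{dQ(\theta)}\theta=\gamma\int_{c_\alpha}^{\theta_+}\frac{f(\theta)\,d\theta}{\theta^2|\ms(\theta)|^2}\ \in[0,\infty],\label{eq:var}\\
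\Bias{Out}&\longrightarrow A(E)-\int_E\int_{E^c}\cK(\theta,\varphi)\,d\nu(\varphi)\,d\nu(\theta)\label{eq:short}\\
&\quad=\mathsf b_{\mathrm{Opt}}+\mathsf b_{\mathrm{Bulk}}(\alpha)+\sum_{i\le k:\ \vartheta_i\in E}\mathsf b_{\mathrm{Outlier}}(\tau_i).\label{eq:long}
\end{align}
The double integral in \eqref{eq:short} converges absolutely, and the one in $\mathsf b_{\mathrm{Bulk}}$ converges as an iterated integral.
\end{theorem}

Equations \eqref{eq:var} and \eqref{eq:long} are \cite[Theorem 3]{GR}. The shorter form \eqref{eq:short} mirrors the identity $\beta^\top P^\perp\Sigma P^\perp\beta=\beta^\top P^\perp\Sigma\beta-\beta^\top P^\perp\Sigma P\beta$. The last term pairs discarded eigenvectors only with retained ones, which explains why the diagonal plays no role.

\section{Case Studies}\label{sec:cases}

\subsection{Evenly spread signal}

If $G=H$, then $Q=\gamma A$ and $\cK$ vanishes. The limiting bias is therefore $Q(E)/\gamma$. This is the out-of-sample expression in \cite[Theorem 4]{GR}.

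\subsection{An atom inside the bulk}

This example shows the need for Assumption~\ref{a:nondeg}(a). Let $dH=\frac32(\tau-2)^2d\tau$ on $[1,3]$, let $G=\delta_2$, and let $\gamma<1/13$. Put $\theta_0=2(1-\gamma)$. Direct integration gives $\vartheta(2+i\eta)=\theta_0+i\eta(1-13\gamma+o(1))$ as $\eta\downarrow0$. Hence $\zeta(\theta_0)=2$, and \eqref{eq:mu} gives $B(\{\theta_0\})=(1-13\gamma)/(1-\gamma)>0$.

Assumption~\ref{a:edge} nevertheless holds. Indeed, $\im\vartheta(\zeta)>0$ forces $\gamma\int\tau^2|\tau-\zeta|^{-2}dH\le1$. By Fatou's lemma, the only value in $[1,3]$ that $\zeta(\theta)$ can take is $2$. By continuity and Fact~\ref{f:SC}, this value is taken only in the interior of $\cS$.

For $m=0$ the bias tends to $2$, whereas \eqref{eq:long} omits the atom. Repeating Section~\ref{sec:regroup} with the atom added to $\nu$ shows that \eqref{eq:long}, if its integrals converge, equals $2-A(\{\theta_0\})(2-h(\theta_0))$. This is less than $2$, because $h(\theta_0)=1/(1-\gamma)$.

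\subsection{A vanishing eigenvalue at the interpolation threshold}

This example shows the need for Assumption~\ref{a:nondeg}(b). Let $Z$ be Gaussian, $p=2n$, $m=n$ and $\beta=e_1$. Let $\Sigma=\operatorname{diag}(1/n,1,\dots,1,0,\dots,0)$, with $n$ ones. All the other assumptions hold, and \eqref{eq:long} is zero because $G=\delta_0$.

Within the first $n+1$ coordinates, the kernel of $X$ is spanned by a vector whose direction is distributed as that of $(\sqrt n\,N_1,N_2,\dots,N_{n+1})$, for independent standard normal variables $N_j$. It follows that $\Bias{Out}$ converges in distribution to $N_1^2/(1+N_1^2)^2$, which is almost surely positive.

\section{Proofs}\label{sec:proofs}

All the resolvent estimates are contained in one lemma, proved in Section~\ref{sec:loo}. Write $R(z)=(S-zI)^{-1}$.

\begin{lemma}\label{lem:loo}
For fixed $z,w<0$, almost surely,
\begin{gather}
\tfrac1p\tr R(z)\to s_F(z),\qquad \tfrac1n\tr\Sigma R(z)\to s_Q(z),\qquad \beta^\top R(z)\beta\to s_B(z),\label{eq:one}\\
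\beta^\top R(z)\big[\Sigma-h(z)h(w)S\big]R(w)\beta\to0 .\label{eq:swap}
\end{gather}
\end{lemma}

In Sections~\ref{sec:easy} and~\ref{sec:mainproof} we fix an outcome for which Fact~\ref{f:BS}(a,b) holds and Lemma~\ref{lem:loo} holds at all negative rationals. We also assume $\alpha<\rho$, leaving $\alpha=\rho$ to the appendix.

Fix $\Lambda$ larger than $\theta_+$ and all the $\vartheta_i$. Then $[0,\Lambda]$ contains $\supp\nu$ and, eventually, the spectrum of $S$. The span of the functions $r_z$, for negative rational $z$, is dense in $C^1[0,\Lambda]$. To see this, note that $(\theta^j-z^j)r_z$ is a polynomial of degree less than $j$, and that $-z\theta^jr_z\to\theta^j$ in $C^1$ as $z\to-\infty$. By induction on $j$, the closed span contains all polynomials.

\subsection{Proof of Theorem~\ref{thm:easy}}\label{sec:easy}

By \eqref{eq:one} and density, the positive measures
\[
F_n=\frac1p\sum_i\delta_{\lambda_i},\qquad
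Q_n=\frac1n\sum_i(\mathbf w_i^\top\Sigma\mathbf w_i)\,\delta_{\lambda_i},\qquad
B_n=\sum_i\langle\beta,\mathbf w_i\rangle^2\delta_{\lambda_i},
\]
whose masses are bounded, converge weakly to $F$, $Q$ and $B$.

We next locate the cutoff. Since it is enough to prove each limit along a further subsequence of any given subsequence, we claim that we may assume there are thresholds $t_n$ with
\begin{equation}\label{eq:cut}
\lambda_{m+1}\le t_n\le\lambda_m,\qquad t_n\to c\in(0,\Lambda),\qquad \nu(\{c\})=0,\qquad \one_{[0,c]}=\one_E\quad\nu\text{-a.e.},
\end{equation}
where $\lambda_0=\infty$.

If $m\le k$ is constant, take a fixed $t_n=c\in(\vartheta_{m+1},\vartheta_m)$, reading $\vartheta_0=\Lambda$ and $\vartheta_{k+1}=\theta_+$. Fact~\ref{f:BS}(a) then gives \eqref{eq:cut}. Otherwise take $t_n=\lambda_m$ and pass to a subsequence with $t_n\to c$. Then $c\le\theta_+$, and weak convergence gives
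\begin{equation}\label{eq:quantile}
F((c,\infty))\le\alpha\le F([c,\infty)).
\end{equation}
If $c=0$, this forces $\alpha=1/\gamma<\rho$, and then $\lambda_m\ge\lambda_n$ contradicts Fact~\ref{f:BS}(b). So $c>0$ and $\int_c^{\theta_+}f=\alpha$, which proves \eqref{eq:cut}.

By \eqref{eq:cut}, $\Bias{Est}$ lies between $B_n([0,t_n))$ and $B_n([0,t_n])$, and both tend to $B(E)$. The same argument with $\theta\,dB_n$ gives the limit of $\Bias{In}$. With $\frac pn\theta^{-1}dF_n$ on the complementary intervals, it gives the limit of $\Var{Est}$. Finally, $m/n\to\gamma\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\subsubsection{Variance}

The variance lies between the integrals of $\theta^{-1}dQ_n$ over $(t_n,\infty)$ and over $[t_n,\infty)$. Thus \eqref{eq:var} follows from \eqref{eq:cut} and the weak convergence of $Q_n$.

\subsubsection{Bias}

Define two bilinear forms, taking the integrand of the double integral to be zero when $\theta=\varphi$:
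\begin{align*}
L_n(\psi,\chi)&=\beta^\top\psi(S)\,\Sigma\,\chi(S)\beta,\\
L(\psi,\chi)&=\int\psi\chi\,dA-\iint\frac{(\psi(\theta)-\psi(\varphi))(\chi(\theta)-\chi(\varphi))}{\theta-\varphi}\,dA(\theta)\,dQ(\varphi).
\end{align*}

\begin{lemma}\label{lem:form}
$L_n(\psi,\chi)\to L(\psi,\chi)$ for all $\psi,\chi\in C^1[0,\Lambda]$.
\end{lemma}

\begin{proof}
Let $z\ne w$ be negative rationals. We have $(z-w)R(z)SR(w)=SR(z)-SR(w)$. By \eqref{eq:one} and \eqref{eq:transforms}, $\beta^\top SR(z)\beta\to1+zs_B(z)=s_A(z)/h(z)$. So \eqref{eq:swap} gives
\[
(z-w)L_n(r_z,r_w)\longrightarrow s_A(z)h(w)-s_A(w)h(z).
\]
On the other hand, $(z-w)r_zr_w=r_z-r_w$, and the $2\times2$ Cauchy determinant gives
\[
-(z-w)\,\frac{(r_z(\theta)-r_z(\varphi))(r_w(\theta)-r_w(\varphi))}{\theta-\varphi}
=r_z(\theta)r_w(\varphi)-r_w(\theta)r_z(\varphi).
\]
Indeed, both sides equal $-(z-w)(\theta-\varphi)\,r_z(\theta)r_z(\varphi)r_w(\theta)r_w(\varphi)$. Integrating, we obtain
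\[
(z-w)L(r_z,r_w)=s_A(z)\big(1+s_Q(w)\big)-s_A(w)\big(1+s_Q(z)\big).
\]
Since $1+s_Q=h$, the lemma holds for the pair $(r_z,r_w)$.

The forms $L_n$ and $L$ are uniformly bounded on $C^1\times C^1$, so the set of pairs at which $L_n\to L$ is closed. It therefore contains the pairs $(r_z,r_z)$ as well. By bilinearity and density, it contains every pair.
\end{proof}

We now pass to the sharp cutoff. For small $\eps>0$, choose $\psi_\eps\in C^1$ with $\one_{[0,c]}\le\psi_\eps\le\one_{[0,c+\eps]}$ and $|\psi_\eps'|\le2/\eps$. Once $|t_n-c|<\eps$,
\begin{equation}\label{eq:smooth}
\Big|\sqrt{\Bias{Out}}-\sqrt{L_n(\psi_\eps,\psi_\eps)}\Big|^2
\le\|\Sigma\|\,\big\|(P^\perp-\psi_\eps(S))\beta\big\|^2
\le\|\Sigma\|\,B_n([c-\eps,c+\eps]).
\end{equation}
Since $B(\{c\})=0$, the right side vanishes when we let $n\to\infty$ and then $\eps\to0$. Next,
\[
\frac{(\psi_\eps(\theta)-\psi_\eps(\varphi))^2}{|\theta-\varphi|}\le\frac5{|\theta-c|+|\varphi-c|}.
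\]
To check this, note that the left side is at most $\min\{1/|\theta-\varphi|,\,2/\eps\}$. If it is nonzero, the interval between $\theta$ and $\varphi$ meets $[c,c+\eps]$, and so $|\theta-c|+|\varphi-c|\le|\theta-\varphi|+2\eps$.

By \eqref{eq:dom}, dominated convergence and \eqref{eq:cut}, as $\eps\to0$,
\[
L(\psi_\eps,\psi_\eps)\longrightarrow A(E)-\iint_{(E\times E^c)\cup(E^c\times E)}\frac{dA(\theta)\,dQ(\varphi)}{\theta-\varphi},
\]
and this integral converges absolutely. Exchanging $\theta$ and $\varphi$ on $E^c\times E$ turns the limit into the right side of \eqref{eq:short}. Together with \eqref{eq:smooth} and Lemma~\ref{lem:form}, this proves \eqref{eq:short}.

\subsubsection{Regrouping the terms}\label{sec:regroup}

It remains to rewrite \eqref{eq:short} as \eqref{eq:long}, which requires only the row sums of $\cK$. Fix $\theta\in U\cup\{0,\vartheta_1,\dots,\vartheta_k\}$, and let $N(\varphi)=a(\theta)q(\varphi)-q(\theta)a(\varphi)$, so that $N(\theta)=0$. If $\theta\in U$, then $N$ is smooth near $\theta$. If $\theta=0$ and $\gamma\rho\le1$, then $N\equiv0$. In the remaining cases $\theta$ is isolated in $\supp\nu$. Hence $\cK(\theta,\cdot)$ is always $\nu$-integrable. Dominated convergence in $\int Nr_z\,d\nu$, with $z=\theta+i\eta$, gives
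\[
\cD(\theta):=a(\theta)-\int\cK(\theta,\varphi)\,d\nu(\varphi)
=\lim_{\eta\downarrow0}\,h(z)\big[a(\theta)-q(\theta)J_G(\zeta(z))\big],
\]
where we used \eqref{eq:transforms}. We evaluate this limit with Lemma~\ref{lem:dens}.

\emph{Bulk.} For $\theta\in U$ and $\zeta=\zeta(\theta)$, we have $a=q\int\tau^2|\tau-\zeta|^{-2}dG$ and $J_G(\zeta)=\int\tau(\tau-\bar\zeta)|\tau-\zeta|^{-2}dG$. Therefore
\[
\cD(\theta)=q(\theta)\frac{|\zeta|^2}\theta\int\frac{\tau\,dG(\tau)}{|\tau-\zeta|^2}=\cK_\Delta(\theta)f(\theta).
\]
This equals $bq/(\gamma f)$, which is at most $\tau_+b$ because $Q\le\gamma\tau_+F$. So $\cD$ is integrable.

\emph{Outliers.} Since $q(\vartheta_i)=0$,
\[
\cD(\vartheta_i)=h(\vartheta_i)a(\vartheta_i)=-\frac{G(\{\tau_i\})}{\vartheta_i^2\ms(\vartheta_i)\ms'(\vartheta_i)}.
\]

\emph{Origin.} If $\gamma\rho\le1$, then $\cD(0)=0$. Otherwise $\ms$ is analytic at $0$, and we put $\zeta_0=-1/\mz$. Then $a(0)=q(0)J_G(\zeta_0)$, while \eqref{eq:MP} gives $1/h=\gamma(J_H(\zeta_0)-J_H(\zeta))$. Hence
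\[
\cD(0)=\frac{q(0)}\gamma\lim_{\zeta\to\zeta_0}\frac{J_G(\zeta_0)-J_G(\zeta)}{J_H(\zeta_0)-J_H(\zeta)}
=\frac{J_G'(\zeta_0)}{\gamma\mz J_H'(\zeta_0)}=\mathsf b_{\mathrm{Opt}} .
\]

By the definition of $\cD$,
\[
a(\theta)-\int_{E^c}\cK(\theta,\varphi)\,d\nu(\varphi)=\cD(\theta)+\int_E\cK(\theta,\varphi)\,d\nu(\varphi).
\]
The left side and $\cD$ are integrable over $E$, so the last term is too. Thus \eqref{eq:short} equals $\int_E\cD\,d\nu+\int_E\int_E\cK\,d\nu\,d\nu$. For $\theta,\varphi\in U$, the table in Lemma~\ref{lem:dens} gives
\begin{gather*}
\cK(\theta,\varphi)=\cK_{\setminus\Delta}(\theta,\varphi)f(\theta)f(\varphi),\qquad
\cK(\theta,0)=\cK_0(\theta)f(\theta),\qquad \cK(\vartheta_i,\vartheta_j)=0,\\
\cK(\vartheta_i,\theta)=G(\{\tau_i\})\,\cK_{\mathrm{Out}}(\theta|\vartheta_i)f(\theta),\qquad
\cK(\vartheta_i,0)=\frac{G(\{\tau_i\})}{\vartheta_i^2\mz\ms'(\vartheta_i)}.
\end{gather*}
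Splitting $\nu$ into its continuous part and its atoms now yields \eqref{eq:long}. \qed

\subsection{Proof of Lemma~\ref{lem:loo}}\label{sec:loo}

Below, $u,v$ are deterministic vectors and $M$ is a deterministic matrix, all of bounded norm. Constants $C$ may depend on these bounds and on $z,w$, but not on $n$ or $i$. Put $\kappa=2+\delta/2$. We use Burkholder's inequality in the form $\|\sum_i\Delta_i\|_{L^r}\le C_r(\sum_i\|\Delta_i\|_{L^r}^2)^{1/2}$, for martingale differences $\Delta_i$ and $r\ge2$. This inequality and a direct variance calculation give, respectively,
\begin{equation}\label{eq:moments}
\|u^\top x_i\|_{L^{2\kappa}}\le C,\qquad \|x_i^\top Mx_i-\tr\Sigma M\|_{L^2}\le C\sqrt n .
\end{equation}

Let $R=R(z)$, let $R_i=(S-x_ix_i^\top/n-zI)^{-1}$, and let $h_i=1+x_i^\top R_ix_i/n$. Since $z<0$, we have $0\preceq R_i\preceq I/|z|$. Hence $h_i\ge1$ and $\|R_ix_i\|^2\le nh_i/|z|$. The Sherman--Morrison formula gives
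\[
Rx_i=\frac{R_ix_i}{h_i},\qquad D_i:=R_i-R=\frac{R_ix_ix_i^\top R_i}{nh_i}.
\]
In this proof a prime marks the same objects at $w$. We also allow the trivial choice $R'=R_i'=I$, $h_i'=1$, $D_i'=0$, so that one computation covers both parts of the lemma.

\emph{Step 1: concentration.} Let $Y=u^\top RMR'v$ and $Y_i=u^\top R_iMR_i'v$. Then
\[
Y-Y_i=u^\top\big(D_iMD_i'-D_iMR_i'-R_iMD_i'\big)v .
\]
Each of the three terms is at most $Cn^{-1}|\tilde u^\top x_i|\,|\tilde v^\top x_i|$ in absolute value, for bounded vectors $\tilde u,\tilde v$ independent of $x_i$. For the first term, this uses $|x_i^\top R_iMR_i'x_i|\le Cnh_ih_i'$.

Let $\E_i$ denote expectation given $x_1,\dots,x_i$. As $Y_i$ does not involve $x_i$, we have $Y-\E Y=\sum_i(\E_i-\E_{i-1})(Y-Y_i)$. So \eqref{eq:moments}, Cauchy--Schwarz and Burkholder's inequality give
\begin{equation}\label{eq:conc}
\|Y-Y_i\|_{L^\kappa}\le Cn^{-1},\qquad \|Y-\E Y\|_{L^\kappa}\le Cn^{-1/2}.
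\end{equation}
Since $\kappa>2$, the Borel--Cantelli lemma shows that $Y-\E Y\to0$ almost surely. Averaging over $u=v=e_j$, we get the same bounds, and hence the same conclusion, for $n^{-1}\tr RM$.

\emph{Step 2: replacing $S$ by $\Sigma$.} Put $\tilde h=1+n^{-1}\E\tr\Sigma R\in[1,C]$, with $\tilde h'=1$ for the trivial choice. By \eqref{eq:moments} and \eqref{eq:conc}, $\|h_i-\tilde h\|_{L^2}\le Cn^{-1/2}$. The variable $T_i=(u^\top R_ix_i)(x_i^\top R_i'v)$ is bounded in $L^2$, and by \eqref{eq:conc},
\[
\E T_i=\E\,u^\top R_i\Sigma R_i'v=\E\,u^\top R\Sigma R'v+O(n^{-1}).
\]
All the denominators below are at least $1$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:master}
\E\,u^\top RSR'v=\frac1n\sum_{i=1}^n\E\frac{T_i}{h_ih_i'}=\frac{\E\,u^\top R\Sigma R'v}{\tilde h\tilde h'}+O(n^{-1/2}).
\end{equation}

\emph{Step 3: identifying $\tilde h$.} Take $R'=I$ in \eqref{eq:master}, use $RS=I+zR$, and put $\tilde\zeta=z\tilde h\le z$. The result is $\E\,u^\top R(\Sigma-\tilde\zeta I)v=\tilde h\,u^\top v+O(n^{-1/2})$. Replacing $v$ by the bounded vector $(\Sigma-\tilde\zeta I)^{-1}v$ gives
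\begin{equation}\label{eq:equiv}
\E\,u^\top Rv=\tilde h\,u^\top(\Sigma-\tilde\zeta I)^{-1}v+O(n^{-1/2}).
\end{equation}
Now take $u=\Sigma e_j$ and $v=e_j$, sum over $j$, and divide by $n\tilde h$:
\[
\frac z{\tilde\zeta}+\frac pn\int\frac{\tau\,dH_n(\tau)}{\tau-\tilde\zeta}=1+o(1).
\]
Every limit point of the bounded sequence $\tilde\zeta$ is therefore a negative solution of \eqref{eq:MP}. The left side of \eqref{eq:MP} is strictly increasing in $\zeta<0$, so $\tilde\zeta\to\zeta(z)$ and $\tilde h\to h(z)$.

By \eqref{eq:mu}, equation \eqref{eq:equiv} now gives \eqref{eq:one} in expectation. Equation \eqref{eq:master} gives \eqref{eq:swap} in expectation. Step 1 makes both statements almost sure. \qed

\subsection{Proof of Lemma~\ref{lem:dens}}\label{sec:dens}

The atoms at zero are the limits of $-z$ times the Stieltjes transforms as $z\uparrow0$. These limits are $1/(1+\tau\mz)$ for $\mu_\tau$ and $1/\mz$ for $Q$. Since $s_Q=h-1$ is continuous up to $(0,\infty)$, the measure $Q$ has Lebesgue density $\im\zeta(\theta)/(\pi\theta)=\gamma f/(\theta|\ms|^2)$ there.

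On the open set $\{\theta>0:\zeta(\theta)\ne\tau\}$, the transform \eqref{eq:mu} is also continuous up to the axis. There $\mu_\tau$ has Lebesgue density
\[
\frac{\gamma\tau f(\theta)}{\theta\,|1+\tau\ms(\theta)|^2}.
\]
It remains to consider points $\theta>0$ with $\zeta(\theta)=\tau\in\supp G$. If $\tau\in\supp H$, then Fact~\ref{f:SC} and Assumption~\ref{a:edge} show that $\theta$ is a zero of $f$ in the interior of $\cS$. These zeros form a null set for $B$ by Assumption~\ref{a:nondeg}(a), and hence for $A$. If $\tau$ is a spike, then $\theta=\vartheta(\tau)$, and with $z=\theta+i\eta$,
\[
\mu_\tau(\{\theta\})=\lim_{\eta\downarrow0}h(z)\,\frac{\vartheta(\tau)-\vartheta(\zeta(z))}{\tau-\zeta(z)}=\frac{\tau\vartheta'(\tau)}{\vartheta(\tau)} .
\]
This is positive only if $\tau=\tau_i$ with $i\le k$. In that case $\zeta(\vartheta_i)=\tau_i$ by Fact~\ref{f:SC}, and the mass equals $1/(\tau_i\vartheta_i\ms'(\vartheta_i))$. Integrating over $\tau$ gives the table.

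We turn to \eqref{eq:dom}. If $f(c)>0$, it holds because $A$ and $Q$ have bounded Lebesgue densities near $c$. If $f(c)=0$, then $\zeta(c)$ is real, and it suffices to show that $\zeta$ is locally $\frac13$-H\"older. The density of $Q$ is then $O(|\varphi-c|^{1/3})$ near $c$, so that $\int|\varphi-c|^{-1}dQ(\varphi)<\infty$.

With $d\varsigma=\gamma\tau^2dH$, we have $\vartheta(\zeta)=\zeta+\gamma\int\tau\,dH+\int(\zeta-\tau)^{-1}d\varsigma$. Let $z_1\ne z_2$ lie in a bounded subset of $\mathbb C^+$, and put $\zeta_j=\zeta(z_j)$. The imaginary part of $z_j=\vartheta(\zeta_j)$ shows that $\int|\zeta_j-\tau|^{-2}d\varsigma\le1$. Therefore
\[
\re\frac{z_1-z_2}{\zeta_1-\zeta_2}=1-\re\int\frac{d\varsigma(\tau)}{(\zeta_1-\tau)(\zeta_2-\tau)}
\ge\frac12\int\Big|\frac1{\zeta_1-\tau}-\frac1{\bar\zeta_2-\tau}\Big|^2d\varsigma(\tau)
\ge\frac{|\zeta_1-\bar\zeta_2|^2}C,
\]
where the last step uses the boundedness of $\zeta_1$ and $\zeta_2$. Since $|\zeta_1-\bar\zeta_2|\ge|\zeta_1-\zeta_2|$, we get $|\zeta_1-\zeta_2|^3\le C|z_1-z_2|$. This extends to the positive axis by continuity. \qed

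\appendix

\section{Proof of Theorems~\ref{thm:easy} and~\ref{thm:main} when $\alpha=\rho$}

Here $\gamma\rho\le1$ and $E=[0,\theta_-]$. By Lemma~\ref{lem:dens}, $A(E)=Q(E)=0$ and $B|_E=G(\{0\})\delta_0$. In particular, both \eqref{eq:short} and \eqref{eq:long} are zero.

The weak convergence of $F_n,Q_n,B_n$ and the bound \eqref{eq:quantile} still hold, and the latter gives $\limsup\lambda_m\le\theta_-$. Consequently
\[
\Bias{In}\to0,\qquad \limsup\Bias{Est}\le G(\{0\}),
\]
and the lower limits of $\Var{Out}$ and $\Var{Est}$ are at least their claimed values.

Let $\beta_0$ be the projection of $\beta$ onto $\ker\Sigma$, a subspace of the range of $P^\perp$. Then
\[
\Bias{Out}\le\|\Sigma\|\,\|P^\perp\beta-\beta_0\|^2=\|\Sigma\|\big(\Bias{Est}-G_n(\{0\})\big).
\]
So $\Bias{Est}$ and $\Bias{Out}$ have the claimed limits whenever $G_n(\{0\})\to G(\{0\})$. This is so if $\gamma\rho=1$, by Assumption~\ref{a:nondeg}(b). It is also so under the extra condition in Theorem~\ref{thm:easy}.

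\emph{The case $\gamma\rho=1$.} As $z\uparrow0$, we have $1/h(z)=1-\gamma J_H(\zeta(z))\downarrow0$. Hence $\int_{E^c}\theta^{-1}dQ=\lim_{z\uparrow0}s_Q(z)=\infty$. Since $Q\le\gamma\tau_+F$, the same holds for $F$. Both variances therefore tend to infinity, as claimed.

\emph{The case $\gamma\rho<1$.} Fix $\omega\in(\gamma\rho,1)$ and put $\ell=\min\{p,\lfloor\omega n\rfloor\}$, so that $\ell\ge m$ eventually. Let $\Pi$ project onto the span of $\mathbf v_1,\dots,\mathbf v_\ell$. Let $\eps_n=\tau_{\ell+1,n}$, with $\eps_n=0$ if $\ell=p$. Then $\eps_n\to0$, because $\omega/\gamma>\rho$.

By Fact~\ref{f:BS}, almost surely for large $n$ we have $\|Z\|\le C\sqrt n$ and $\|\Pi v\|\le Cn^{-1/2}\|Z\Pi v\|$ for all $v$. Apply these bounds to $v=\Sigma^{1/2}u$, for which $\|v-\Pi v\|^2\le\eps_n\|u\|^2$. They give
\[
\Sigma\preceq C(S+\eps_nI).
\]
For $u$ in the range of $\Pi$, they also give $\eps_n\|u\|^2\le u^\top\Sigma u\le Cu^\top Su$. By the min-max principle, $\eps_n\le C\lambda_\ell\le C\lambda_m$. It follows that
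\[
\Bias{Out}\le C(\Bias{In}+\eps_n)\to0,\qquad \mathbf w_i^\top\Sigma\mathbf w_i\le C\lambda_i\quad(i\le m).
\]
Thus, for $\eta>0$, the terms of $\Var{Out}$ with $\lambda_i\le\theta_-+\eta$ contribute at most $C\int_{\theta_-}^{\theta_-+\eta}f+o(1)$. The sum of the other terms tends to $\int_{(\theta_-+\eta,\infty)}\theta^{-1}dQ$. Letting $\eta\to0$ proves \eqref{eq:var}.

Finally, $\mathbf w_i$ lies in the range of $\Sigma$ for $i\le m$. Under the extra condition in Theorem~\ref{thm:easy}, the last display therefore gives $1/\lambda_i\le C$, and the same argument applies to $\Var{Est}$. \qed

\end{document}
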